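\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}

\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DI}{\mathcal{DI}}
\newcommand{\ep}{\varepsilon}
\newcommand{\df}[1]{\textit{\textbf{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Decreasing impatience beyond linear utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers, Echenique and Miller showed that a discount factor has decreasing impatience if and only if it is the equilibrium price in a market of exponential discounters with linear utility. We drop linearity and find all classes of concave utilities for which this equivalence holds. For a single strictly concave utility, it holds exactly under constant absolute risk aversion. In that case it extends to continuous time, where each decreasingly impatient discount factor is the utilitarian shadow price of a unique distribution of discount rates. We also find all classes for which the equivalence holds approximately.
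\end{abstract}

\maketitle

\section{Introduction}

An agent has decreasing impatience if a wait of given length matters less to her the later it begins. A group can behave in this way even when none of its members does. If each member discounts at a constant rate, the impatient ones consume early, and tradeoffs between distant dates are left to the patient ones.

\citet{cem}, henceforth CEM, show that this mechanism accounts for every instance of the phenomenon. By their main theorem, a discount factor in discrete time has decreasing impatience if and only if it is the equilibrium price of a parimutuel market, that is, a market of exponential discounters whose period utility is linear. The theorem has two other characterizations, by a convexity axiom and by geometric means of generalized $\beta$-$\delta$ discount factors. Those are statements about the discount factor alone. The market characterization also restricts the traders, who must have no wish to smooth consumption. In their conclusion, CEM propose going beyond discrete time and a fixed utility.

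We extend the market characterization in both directions, and determine how far linearity can be relaxed.

Our first result is that the characterization holds under constant absolute risk aversion (CARA), for any coefficient, and in both discrete and continuous time. The conclusion is also stronger than in the linear case. All agents can be given the same welfare weight, so every decreasingly impatient discount factor is the shadow price of a utilitarian planner. In continuous time the distribution of the agents' discount rates is then unique, and we give it in closed form.

Our second result lists all classes of concave utilities for which equilibrium prices and decreasingly impatient discount factors coincide. Agents may have different utilities from the class, and no smoothness is assumed. If they share one strictly concave utility, it has to be CARA.

Our third result concerns an observer who sees prices at finitely many dates, with finite precision. We give a necessary and sufficient condition on the class of utilities for decreasing impatience to be the only restriction that she can test. When the condition fails we exhibit a further restriction, and it is violated by a generalized $\beta$-$\delta$ discount factor.

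\medskip
\paragraph{\textbf{Related literature:}}
The identification of decreasing impatience with log-convexity is due to \citet{prelec}. Averages of discount factors, which arise when consumption is common to all agents, are studied by \citet{weitzman}, \citet{jy} and \citet{ars}. CEM point out that averages of exponentials miss even the $\beta$-$\delta$ model. Linear markets with infinitely many goods, extending \citet{eg}, are treated by \citet{gk}.

With private consumption and concave utility, the closest papers are \citet{gz} and \citet{hara}. Gollier and Zeckhauser show that exponential discounters with decreasing absolute risk aversion have a decreasing collective discount rate. Part~(a) of our Theorem~\ref{thm:class} is essentially their observation, stated as an equivalence and allowing for corners. Our subject is the opposite inclusion: which decreasingly impatient discount factors arise? Hara answers this for a common and constant relative risk aversion, where they are powers of completely monotone functions, and CEM answer it for linear utility. We know of no earlier result in which a strictly concave utility generates all of them.

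That CARA agents aggregate by geometric means goes back to \citet{wilson}. \citet{muraviev} computes equilibrium prices for finitely many CARA agents whose consumption must be non-negative. Theorem~\ref{thm:cara} solves the inverse problem. Its proof recovers a distribution from its integrated distribution function, a device familiar from \citet{rs} and \citet{bl}. Throughout, we construct equilibria from welfare weights, as in \citet{negishi}.

\section{The Model}

\subsection{Notational conventions}

The set of dates $\T$ is either $\N=\{0,1,\ldots\}$ or $\R_+$. Results hold in both cases unless we say otherwise. In discrete time, integrals over dates are sums and continuity in $t$ is vacuous. We write $s^+=\max\{s,0\}$, and $g'_+$ for a right derivative.

\subsection{Discount factors}

A \df{discount factor} is a continuous, non-increasing, integrable function $f:\T\to(0,\infty)$. It has \df{decreasing impatience} if $\log f$ is convex, and $\DI$ is the set of such discount factors. A positive, integrable, log-convex function is automatically strictly decreasing, with limit zero. In discrete time, decreasing impatience says that the one-period rates
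\[
r_t=\log\frac{f(t-1)}{f(t)},\qquad t\geq 1,
\]
are non-increasing. The \df{long-run rate} of $f\in\DI$ is $r_\infty=\lim_t -\frac1t\log f(t)$. It may be zero: we never require $f(t+1)/f(t)$ to be bounded away from one.

Following CEM, $f$ is \df{generalized $\beta$-$\delta$} if $f(t)=\beta^{\min\{t,t^*\}}\delta^t$, where $\beta\in(0,1]$, $\delta\in(0,1)$ and $t^*$ is a positive integer.

\subsection{Utilities and markets}

A \df{utility} is a concave, strictly increasing function $u:(0,\infty)\to\R$, extended by $u(0)=u(0+)\geq-\infty$. \emph{In continuous time we consider only strictly concave utilities.} For differentiable $u$ let
\[
\psi=-\log u',\qquad \psi(0)=\psi(0+)\geq-\infty .
\]
The slope of $\psi$ is the coefficient of absolute risk aversion. So we call $u$ \df{DARA} if it is differentiable and $\psi$ is concave, and \df{CARA} if $\psi$ is affine. Up to affine transformations, the CARA utilities are the linear one and $u_a(y)=-e^{-ay}/a$ for $a>0$.

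An \df{economy} is a measure space $(I,m)$ of agents, each with a utility $u_i$, a discount rate $\rho_i>0$ and an income $w_i>0$. A \df{stream} is a bounded measurable $y:\T\to\R_+$, and agent $i$ values it at
\[
U_i(y)=\int e^{-\rho_it}u_i(y(t))\,dt .
\]
An \df{allocation} $x$ gives each agent a continuous stream $x_i$, so that at every date $x_i(t)$ is measurable in $i$ and $\int x_i(t)\,dm(i)=1$. An \df{equilibrium} is an allocation together with a continuous integrable price $p:\T\to\R_+$, such that each $x_i$ maximizes $U_i$ among the streams with $\int py\,dt\leq w_i$.

For a non-empty class $\U$ of utilities, $\E(\U)$ is the set of equilibrium prices of economies in which every $u_i$ belongs to $\U$. The parimutuel economies of CEM have discrete time, linear utility, and the counting measure on a countable set $I$. Their theorem says that the prices of those economies make up $\DI$.

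\section{Main results}

We need three more notions. First, consider a unit mass of agents who share a utility $u$. Label them by their discount rates, so that $m$ is a probability measure $\mu$ on (a Borel subset of) $(0,\infty)$. An equilibrium is \df{utilitarian} if the agents' budget constraints have a common multiplier. The allocation then maximizes the unweighted sum $\int e^{-\rho t}u(x_\rho(t))\,d\mu(\rho)$ at each date, and $p(t)$ is proportional to the planner's shadow price for the good at that date.

Second, a utility is \df{eventually linear} if it is affine on some interval $[b,\infty)$.

Third, the \df{depth} of a DARA utility is
\[
\kappa(u)=\sup\bigl\{\psi(y)-\psi(0): y>0\text{ and }\psi\text{ is affine on }(0,y)\bigr\},
\]
with $\kappa(u)=0$ if there is no such $y$. It measures how far log marginal utility falls, starting from zero consumption, before risk aversion begins to change. The depth is infinite exactly when $u$ is CARA and not linear.

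\subsection{Characterization of decreasing impatience}

\begin{theorem}\label{thm:cara}
Fix $a>0$. For a discount factor $f$, the following are equivalent:
\begin{enumerate}
\item $f$ has decreasing impatience.
\item $f$ is an equilibrium price of an economy in which every agent has utility $u_a$.
\item $f$ is the price in a utilitarian equilibrium with utility $u_a$, for some distribution $\mu$ of discount rates.
\end{enumerate}
In discrete time, $\mu$ can be taken to be concentrated on a countable set. In continuous time $\mu$ is unique. It is concentrated on $[r_\infty,\infty)$ and, with $g(t)=a+\log(f(0)/f(t))$,
\begin{equation}\label{eq:mu}
\mu\Bigl\{\rho:\rho<\frac{g(t)}{t}\Bigr\}=\frac{a}{g(t)-t\,g'_+(t)}\qquad\text{for all }t>0 .
\end{equation}
Moreover, in continuous time, if $\tilde f\in\DI$ has distribution $\tilde\mu$ and $\tilde f(0)=f(0)$, then $f\leq\tilde f$ if and only if $\mu$ dominates $\tilde\mu$ in the sense of second-order stochastic dominance.
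\end{theorem}

\begin{remark}
In the utilitarian equilibrium, agent $\rho$ consumes $(g(t)-\rho t)^+/a$. Everyone starts with one unit, and agents leave the market in order of impatience. Formula~\eqref{eq:mu} gives the share who still consume at date $t$. The exits are essential, since CARA agents who never reach zero consumption produce an exponential price.
\end{remark}

\begin{remark}
A generalized $\beta$-$\delta$ discount factor comes from a population with two rates. With $b=\log(1/\beta)$, a share $a/(a+bt^*)$ has rate $\log(1/\delta)$, and the rest have rate $\log(1/\delta)+b+a/t^*$. The second group leaves at $t^*$. So a utilitarian planner who divides consumption among exponential discounters can be quasi-hyperbolic, although one who averages their discount factors cannot.
\end{remark}

\begin{remark}
In continuous time, curvature is needed as long as streams are bounded. A linear agent buys only at dates that maximize $e^{-\rho t}/p(t)$. If $p$ is strictly log-convex there is at most one such date, and none of her streams is optimal.
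\end{remark}

\subsection{Utilities for which the characterization holds}

\begin{theorem}\label{thm:class}
Let $\U$ be a non-empty class of utilities.
\begin{enumerate}
\item[(a)] $\E(\U)\subseteq\DI$ if and only if every member of $\U$ is DARA.
\item[(b)] $\E(\U)=\DI$ if and only if every member of $\U$ is DARA and, in addition, either some member is eventually linear or $\sup_{u\in\U}\kappa(u)=\infty$.
\end{enumerate}
In particular, a strictly concave utility $u$ has $\E(\{u\})=\DI$ if and only if it is CARA.
\end{theorem}

\begin{remark}
The market characterization of CEM is the case where time is discrete and $\U$ consists of the linear utility. In discrete time, all the economies that we construct have countably many types. A mass $m$ of agents with utility $u$ acts as one agent with utility $u(\cdot/m)$. Hence, for classes closed under this rescaling, the theorem remains true when economies are restricted to countable sets of agents with the counting measure, as in CEM.
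\end{remark}

\begin{remark}
When a DARA class fails the condition in~(b), the proof exhibits a member of $\DI\setminus\E(\U)$ whose one-period rate takes only three values.
\end{remark}

\section{Prices at finitely many dates}

A class may fail the condition of Theorem~\ref{thm:class}(b) and still come arbitrarily close to every member of $\DI$. This section determines when that happens.

Let $u$ be DARA and not eventually linear. Then $\psi$ is strictly increasing. Put $\bar z=\sup\psi$. For $z<\bar z$, let $\phi(z)$ be the consumption at which marginal utility is $e^{-z}$, with $\phi(z)=0$ if $z\leq\psi(0)$. The function $\phi$ is convex and non-decreasing, and it tends to infinity as $z\uparrow\bar z$. Its right derivative $\tau=\phi'_+$ is the agent's \df{risk tolerance}, as a function of $z$.

For $\ep\in(0,1)$, say that $u$ has an \df{$\ep$-cliff} if there are $z<\bar z$ and $h>0$ such that $\tau(z)>0$, $\tau(z-h)\leq\ep\tau(z)$, and at least one of the following holds:
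\begin{itemize}
\item (Steep) $h\leq\ep$.
\item (Flat top) $z+h/\ep<\bar z$ and $\tau(z+h/\ep)\leq(1+\ep)\tau(z)$.
\end{itemize}
That is, risk tolerance rises by a large factor over an interval that is short, either in absolute terms or relative to a plateau that follows it. We count an eventually linear utility as having an $\ep$-cliff for every $\ep$.

\begin{theorem}\label{thm:dense}
Let $\U$ be a non-empty class of DARA utilities, and give $\DI$ the topology of pointwise convergence. The following are equivalent:
\begin{enumerate}
\item For every $\ep\in(0,1)$, some member of $\U$ has an $\ep$-cliff.
\item For every strictly log-convex $f\in\DI$ and every finite set of dates, some $p\in\E(\U)$ equals $f$ at those dates.
\item $\E(\U)$ is dense in $\DI$.
\item Every generalized $\beta$-$\delta$ discount factor is in the closure of $\E(\U)$.
\end{enumerate}
\end{theorem}

\begin{remark}
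The obstruction is explicit. Suppose that no member of $\U$ has an $\ep$-cliff, and put $N=\lceil 6/\ep\rceil+2$ and $\theta=\ep^3/60$. We show that no equilibrium price has one-period rates with
\begin{equation}\label{eq:forbidden}
r_N<\frac{\ep}{2N+2},\qquad r_1<(1+\theta)r_N,\qquad r_{N+1}<\theta r_N .
\end{equation}
A low rate that has been almost constant for $N$ periods cannot then collapse.
\end{remark}

\begin{remark}
A DARA utility with $u'(0)<\infty$ or $u'(\infty)>0$ has an $\ep$-cliff for every $\ep$, as we check in the proof. Constant relative risk aversion $1/\sigma$ gives $\tau(z)=\sigma e^{\sigma z}$, so a class of such utilities satisfies~(1) exactly when $\sigma$ is unbounded. The utility $\log(1-e^{-y})$ has $\tau(z)=e^z/(1+e^z)$. For small $\ep$ it has flat-topped cliffs and no steep ones, so the second clause of the definition is needed too.
\end{remark}

\section{Discussion and conclusion}

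\subsection{Strictly decreasing risk aversion}

When risk aversion is strictly decreasing and marginal utility is bounded, we can say exactly which discount factors are lost.

\begin{proposition}\label{prop:strict}
Let time be discrete, and let $u$ be differentiable, with $\psi$ strictly concave and $u'(0)<\infty$. Then $f\in\DI$ belongs to $\E(\{u\})$ if and only if there is no $t\geq2$ with $r_{t-1}=r_t>r_{t+1}=r_{t+2}$.
\end{proposition}

Such a utility generates every strictly log-convex discount factor, and the standard $\beta$-$\delta$ model. It generates no generalized $\beta$-$\delta$ discount factor with $\beta<1$ and $t^*\geq2$.

\subsection{The number of agents}

With linear utility, a strictly log-convex price needs infinitely many agents, because each of them consumes at no more than two dates. With DARA utilities, either two agents suffice or no finite number does.

\begin{proposition}\label{prop:two}
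Let time be discrete and $f\in\DI$. If $\inf_t e^{r_\infty t}f(t)>0$, then $f$ is an equilibrium price of an economy with at most two DARA agents, each of unit mass. Otherwise it is not an equilibrium price of any economy with finitely many DARA agents.
\end{proposition}

\subsection{Conclusion}

The equivalence between decreasing impatience and market aggregation does not depend on linear utility. It holds under CARA, and among strictly concave utilities common to all agents it holds only there. Its approximate version holds much more widely, but not under a fixed constant relative risk aversion.

Our classifications cover all concave utilities in discrete time, and all strictly concave ones in continuous time. We have not treated linear segments in continuous time, where one would want to admit lumps of consumption. Nor have we described $\E(\U)$ for every class for which it is a proper subset of $\DI$.

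\section{Appendix}

\subsection{General concave markets}

For a utility $u$ and $z\in\R$, let $X_u(z)$ be the set of maximizers of $u(y)-e^{-z}y$ over $y\geq0$. If $u$ is differentiable, then
\begin{equation}\label{eq:X}
y\in X_u(z)\iff \psi(y)\geq z,\text{ with equality if }y>0 .
\end{equation}
If $u$ is DARA and not eventually linear, $X_u(z)$ is $\{\phi(z)\}$ for $z<\bar z$ and is empty otherwise. For a positive price, or candidate price, $p$ we always write $G=-\log p$.

\begin{lemma}\label{lem:foc}
In an equilibrium $(p,x)$ we have $p>0$, and there are constants $c_i$ such that
\begin{equation}\label{eq:foc}
x_i(t)\in X_{u_i}(z_i(t))\ \text{ for all $i$ and $t$},\qquad\text{where } z_i(t)=G(t)-\rho_it+c_i .
\end{equation}
Conversely, suppose that $p$ is positive, continuous and integrable, and that an allocation $x$ satisfies~\eqref{eq:foc}. After removing agents who never consume, $(p,x)$ is an equilibrium for the incomes $w_i=\int px_i\,dt$. In both directions, $e^{-c_i}$ is a multiplier for $i$'s budget constraint.
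\end{lemma}

\begin{proof}
With $\lambda=e^{-c_i}$, condition~\eqref{eq:foc} says that $x_i(t)$ maximizes $e^{-\rho_it}u_i(y)-\lambda p(t)y$ at each date. The converse follows by integrating over dates.

Now take an equilibrium, and let $V(w)$ be the supremum of $U_i$ at income $w>0$. Small positive constant streams are affordable, so $V>-\infty$. Also $V$ is concave and non-decreasing, and $V(w_i)=U_i(x_i)<\infty$. So $V$ is finite and has a supergradient $\lambda\geq0$ at $w_i$. For any stream $y$ and any $w>\int py\,dt$,
\[
U_i(y)\leq V(w)\leq U_i(x_i)+\lambda\Bigl(w-\int px_i\,dt\Bigr).
\]
Hence $x_i$ maximizes $U_i(y)-\lambda\int py\,dt$ over all streams. Suppose that $x_i(t)$ did not maximize the integrand at some $t$. By continuity, some positive constant would do strictly better on a neighborhood of $t$, and using it there would raise the integral. So $x_i(t)$ is a maximizer at every date. Since $u_i$ is strictly increasing, this requires $\lambda p(t)>0$.
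\end{proof}

\begin{lemma}\label{lem:negishi}
Take finitely many types, with masses $m_i>0$, differentiable utilities $u_i$, rates $\rho_i>0$ and constants $c_i$. At each date there is exactly one number $G(t)$ for which some $x_i(t)\in X_{u_i}(G(t)-\rho_it+c_i)$ satisfy $\sum_im_ix_i(t)=1$. The function $G(t)-t\min_i\rho_i$ is bounded, and $e^{-G}$ is an equilibrium price.
\end{lemma}

\begin{proof}
Maximize $\sum_im_ie^{c_i-\rho_it}u_i(y_i)$ over $y\geq0$ with $\sum_im_iy_i=1$. A solution exists by compactness, and the multiplier of the constraint serves as $e^{-G(t)}$. By~\eqref{eq:X}, a larger value of $G(t)$ would strictly raise every positive demand. So $G(t)$ is unique.

Every type has $x_i(t)\leq1/m_i$, so $G(t)\leq\rho_it-c_i+\psi_i(1/m_i)$ for all $i$. With $M=\sum_im_i$, some type has $x_i(t)\geq1/M$, and for that type $G(t)\geq\rho_it-c_i+\psi_i(1/M)$. So $G(t)-t\min_i\rho_i$ is bounded, and $e^{-G}$ is integrable.

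In continuous time, $x(t)$ is also unique, by strict concavity. The map $t\mapsto(G(t),x(t))$ is locally bounded and has a closed graph, so it is continuous. Lemma~\ref{lem:foc} now applies.
\end{proof}

\begin{lemma}\label{lem:dara}
If all agents have DARA utilities, every equilibrium price is in $\DI$.
\end{lemma}

\begin{proof}
It is enough to show that $G$ is concave. Suppose that $t=\alpha t'+(1-\alpha)t''$ for three dates and some $\alpha\in(0,1)$, and that $G(t)<\alpha G(t')+(1-\alpha)G(t'')$. Put $y_i=\alpha x_i(t')+(1-\alpha)x_i(t'')$. By concavity of $\psi_i$ and~\eqref{eq:X},
\[
\psi_i(y_i)\geq\alpha z_i(t')+(1-\alpha)z_i(t'')>z_i(t).
\]
So $y_i>x_i(t)$ whenever $x_i(t)>0$, and $y_i\geq x_i(t)$ for all $i$. This is impossible, because $y_i$ and $x_i(t)$ both integrate to one.
\end{proof}

\begin{lemma}\label{lem:flat}
Take an equilibrium in which all utilities are DARA and none is eventually linear. Suppose that $G(t-1)+G(t+1)=2G(t)$. Then, for almost every $i$, we have $x_i(t-1)+x_i(t+1)=2x_i(t)$, and $\phi_i$ is affine between $z_i(t-1)$ and $z_i(t+1)$.
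\end{lemma}

\begin{proof}
We have $x_i=\phi_i\circ z_i$, and $z_i(t)$ is the midpoint of $z_i(t-1)$ and $z_i(t+1)$. Convexity of $\phi_i$ gives $x_i(t-1)+x_i(t+1)-2x_i(t)\geq0$. The left side integrates to zero, so it vanishes for almost every $i$. A convex function that meets a chord at its midpoint coincides with that chord.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cara}}

Statement (3) implies (2) trivially, and (2) implies (1) by Lemma~\ref{lem:dara}. Assume (1). In discrete time, extend $g(t)=a+\log(f(0)/f(t))$ to $\R_+$ by linear interpolation. In both cases $g$ is continuous, concave, increasing and unbounded, with $g(0)=a$.

\medskip\noindent\textbf{Constructing the distribution.}
For $s>0$ let $q(s)=s\,g(1/s)$. Since $g$ is an infimum of affine functions, so is $q$, and $q$ is concave. With $t=1/s$,
\[
q(s)=as+\frac{g(t)-g(0)}{t},
\]
and the last term is positive and non-decreasing in $s$. So $q$ is a strictly increasing bijection from $(0,\infty)$ onto $(r_\infty,\infty)$.

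Define $\Psi=a\,q^{-1}$ on $(r_\infty,\infty)$ and $\Psi=0$ on $(-\infty,r_\infty]$. Then $\Psi$ is continuous, convex and non-decreasing on $\R$, and
\begin{equation}\label{eq:Psi}
\Psi\bigl(g(t)/t\bigr)=a/t\qquad\text{for all }t>0 .
\end{equation}
At $y=g(t)/t$ we have $\Psi(y)/y=a/g(t)$. This tends to one as $t\downarrow0$, that is, as $y\to\infty$. Therefore $\Psi'_+$ is the distribution function of a probability measure $\mu$ on $[r_\infty,\infty)$, and $\Psi(y)=\int(y-\rho)^+d\mu(\rho)$. Multiplying~\eqref{eq:Psi} by $t$ gives
\begin{equation}\label{eq:clear}
\int\bigl(g(t)-\rho t\bigr)^+d\mu(\rho)=a ,
\end{equation}
which also holds at $t=0$.

Taking right derivatives in $t$ in~\eqref{eq:Psi} gives~\eqref{eq:mu}, because $g(t)/t$ is strictly decreasing and the left derivative of $\Psi$ at $y$ is $\mu\{\rho<y\}$. In discrete time, $q$ is piecewise affine with kinks only at $1,\frac12,\frac13,\ldots$, so $\mu$ is concentrated on the countable set $\{g(t)/t:t=1,2,\ldots\}\cup\{r_\infty\}$.

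\medskip\noindent\textbf{Verifying the equilibrium.}
Let $x_\rho(t)=(g(t)-\rho t)^+/a$. If $\rho>r_\infty$, this stream vanishes for large $t$, so it is bounded. If $\mu\{r_\infty\}=0$, we omit the agent $r_\infty$. If $\mu\{r_\infty\}>0$, then~\eqref{eq:clear} bounds that agent's stream; as $g$ is unbounded, it also shows that $r_\infty>0$. So all rates are positive, and $x$ is an allocation by~\eqref{eq:clear}.

For $u_a$ we have $\psi(y)=ay$ and $X_{u_a}(z)=\{z^+/a\}$. Hence~\eqref{eq:foc} holds at the price $f$, with the common constant $c=a+\log f(0)$. Everyone consumes at date zero, so Lemma~\ref{lem:foc} gives~(3).

\medskip\noindent\textbf{Uniqueness and order.}
Let time be continuous, and let $f$ be the price in a utilitarian equilibrium with distribution $\nu$ and common constant $c$. Market clearing at date zero forces $c=a+\log f(0)$. So $\nu$ satisfies~\eqref{eq:clear}, which says that $\int(y-\rho)^+d\nu=\Psi(y)$ for $y>r_\infty$. The left side is non-negative and non-decreasing in $y$, so it vanishes for $y\leq r_\infty$. Differentiating gives $\nu=\mu$.

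Finally, suppose that $f(0)=\tilde f(0)$. Then $f\leq\tilde f$ is equivalent to $q\geq\tilde q$, and so to $\Psi\leq\tilde\Psi$. The last inequality is the definition of second-order stochastic dominance.\qed

\subsection{Proof of Theorem~\ref{thm:class}}

Sufficiency in (a) is Lemma~\ref{lem:dara}. The last sentence of the theorem follows from (b). Four steps remain.

\medskip\noindent\textbf{Necessity of DARA.}
Suppose that $\E(\U)\subseteq\DI$, and let $u\in\U$. If $u$ had a kink at $y>0$, take a mass $1/y$ of agents with rate $1$ who consume $y$ at every date. By Lemma~\ref{lem:foc}, $e^{-t}v(t)$ is an equilibrium price for every continuous $v$ with values between the two one-sided derivatives of $u$ at $y$. If $v(1)>v(0)=v(2)$, this price is not log-convex. So $u$ is differentiable.

Fix $0<y<y'$. Put $h=(\psi(y')-\psi(y))/2$ and take $\rho>h$. Apply Lemma~\ref{lem:negishi} to two types with utility $u$, masses $1/(y+y')$, rates $\rho\pm h$ and constants $\pm h$. Then $z_\pm(t)=G(t)-\rho t\pm h(1-t)$. The market clears with consumptions $y$ and $y'$ at dates $0$ and $2$, and with equal consumptions at date $1$, if
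\[
G(0)=G(2)-2\rho=\frac{\psi(y)+\psi(y')}{2},\qquad G(1)-\rho=\psi\Bigl(\frac{y+y'}{2}\Bigr).
\]
By uniqueness, these are the equilibrium values. Since $G$ is concave, $\psi$ is midpoint concave. It is also continuous, so it is concave.

\medskip\noindent\textbf{Sufficiency of an eventually linear utility.}
Here time is discrete. Let $u\in\U$ have $\psi=\bar z$ on $[b,\infty)$, with $b>0$, and let $f=e^{-G}\in\DI$. As in CEM, we use one type for each date $j$, given by a line that supports $G$ at $j$. Put
\[
\rho_j=G(j+1)-G(j)>0,\qquad z_j(t)=\bar z+G(t)-G(j)-\rho_j(t-j).
\]
By concavity, $z_j(t)\leq\bar z$, with equality at $t=j$. For $t\neq j$ we can therefore choose $x_j(t)\in X_u(z_j(t))\cap[0,b]$. Give type $j$ the mass $m_j=2^{-j-1}/b$, and set
\[
x_j(j)=\frac{1}{m_j}\Bigl(1-\sum_{k\neq j}m_kx_k(j)\Bigr).
\]
As $\sum_km_kb=1$, we have $x_j(j)\geq b$, and so $x_j(j)\in X_u(\bar z)$. Each stream is bounded and all markets clear. By Lemma~\ref{lem:foc}, $f\in\E(\U)$.

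\medskip\noindent\textbf{Sufficiency of unbounded depth.}
For each integer $n\geq1$ choose $v_n\in\U$ with $\kappa(v_n)>n$. There is then $a_n>0$ such that $\psi_n=-\log v_n'$ satisfies $\psi_n(y)=\psi_n(0)+a_ny$ on $[0,n/a_n]$.

Let $f\in\DI$, and take $g$, $\mu$ and $x_\rho(t)=(g(t)-\rho t)^+$ from the proof of Theorem~\ref{thm:cara}, with $a=1$. The integer $n(\rho)=\lceil\sup_tx_\rho(t)\rceil$ is monotone in $\rho$, and so measurable. Give agent $\rho$ the utility $v_{n(\rho)}$ and the stream $x_\rho/a_{n(\rho)}$, and let $dm=a_{n(\rho)}\,d\mu$. Markets still clear. By~\eqref{eq:X}, condition~\eqref{eq:foc} holds with $z_\rho(t)=\psi_{n(\rho)}(0)+g(t)-\rho t$. So $f\in\E(\U)$.

\medskip\noindent\textbf{Necessity in (b).}
Suppose that all members of $\U$ are DARA, that none is eventually linear, and that $K=\sup_\U\kappa<\infty$. Let $G$ be continuous, with $G(0)=0$ and slopes $K+3$, $2$ and $1$ on $[0,2]$, $[2,4]$ and $[4,\infty)$. Then $e^{-G}\in\DI$. Suppose that it is an equilibrium price. Discard a null set of agents, so that the conclusions of Lemma~\ref{lem:flat} hold for all remaining agents at $t=1$, at $t=3$, and at every integer $t\geq5$.

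Each $x_i$ is affine and bounded on $\{4,5,\ldots\}$, so it is constant there. If $x_i(4)>0$, it follows that $z_i(5)=z_i(4)$, so $\rho_i=1$. Then $z_i(2)<z_i(4)$ and $x_i(2)<x_i(4)$. Thus the agents who consume at date $4$ take less than the whole supply at date $2$, and there is an agent $i$ with $x_i(4)=0<x_i(2)$.

For this agent, $\phi_i$ is affine on $[z_i(4),z_i(2)]$. It is zero at the left end and positive at the right end. Hence $z_i(4)=\psi_i(0)$, and $\psi_i$ is affine on $(0,x_i(2))$. By the definition of depth,
\[
2(\rho_i-2)=z_i(2)-z_i(4)\leq K .
\]
It follows that
\[
z_i(0)-z_i(4)=4\rho_i-2(K+3)-4=4(\rho_i-2)-2K-2<0 .
\]
So $z_i(0)<\psi_i(0)<z_i(2)$. But $\phi_i$ is zero to the left of $\psi_i(0)$ and positive to its right, so it is not affine on $[z_i(0),z_i(2)]$. This contradicts the conclusion of Lemma~\ref{lem:flat} at $t=1$.\qed

\subsection{Proof of Theorem~\ref{thm:dense}}

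Every $f\in\DI$ is the pointwise limit of the strictly log-convex discount factors $f(t)(1+t)^{-1/n}$, so (2) implies (3). Clearly (3) implies (4).

\medskip\noindent\textbf{Statement (1) implies (2).}
By Theorem~\ref{thm:class}, we may assume that no member of $\U$ is eventually linear. Let $f=e^{-G}\in\DI$ be strictly log-convex. Fix dates $t_0<\cdots<t_n$, where we may take $n\geq1$, and let $s_j$ be the slope of $G$ between $t_{j-1}$ and $t_j$. Then $s_1>\cdots>s_n>0$.

It suffices to find finitely many types, with positive masses, whose total demand under~\eqref{eq:foc} is the same positive number at $t_0,\ldots,t_n$. We can then rescale the masses to make that number one. The equilibrium price of Lemma~\ref{lem:negishi} equals $f$ at these dates, by uniqueness.

Take a sequence of $\ep$-cliffs $(u,z,h)$, with $u\in\U$ and $\ep\to0$. Limits below are along this sequence, and all types have the utility $u$. Passing to a subsequence, either $h\to0$ or $h$ is bounded away from zero.

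\emph{Case 1: $h\to0$.} For $j=0,\ldots,n$ choose $\rho_j\in(s_{j+1},s_j)$, where $s_0=\infty$ and $s_{n+1}=0$. There are then constants $\eta,M>0$ with
\[
2\eta\leq d_{jk}:=\bigl(G(t_j)-\rho_jt_j\bigr)-\bigl(G(t_k)-\rho_jt_k\bigr)\leq M\qquad\text{for all }k\neq j .
\]
Choose $z^*\in(z,\bar z)$ with $\phi(z^*)=\phi(z)+\eta\tau(z)$. By convexity, $z^*\leq z+\eta$. Choose $c_j$ so that $z_j(t_j)=z^*$. Once $h\leq\eta$, we have $z_j(t_k)=z^*-d_{jk}\in[z-M,z-h]$ for $k\neq j$, and $\tau\leq\ep\tau(z)$ on that interval. So the matrix
\[
A_{jk}=\frac{x_j(t_k)-\phi(z-h)}{\phi(z^*)-\phi(z-h)}
\]
has ones on its diagonal, and its other entries are at most $M\ep/\eta$ in absolute value. It tends to the identity. Eventually, then, the equations $\sum_jm_jA_{jk}=1$, $k=0,\ldots,n$, have a positive solution. With those masses, total demand is positive and does not depend on $k$.

\emph{Case 2: $h$ is bounded away from zero.} The cliffs eventually have flat tops, and $L=h/\ep\to\infty$. Put $\chi(s)=(\phi(z+s)-\phi(z))/\tau(z)$. The definition of a cliff gives
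\begin{equation}\label{eq:hinge}
s\leq\chi(s)\leq(1+\ep)s\ \text{ on }[0,L],\qquad -2\ep L\leq\chi(s)\leq0\ \text{ on }[-L,0].
\end{equation}
Give type $0$ a fixed rate $\rho_0\in(0,s_n)$, and give types $1,\ldots,n$ the rate $R=L/(2t_n)$. Choose the constants so that $z_j(t_j)=z$ for every $j$, and put $y_j(t)=(x_j(t)-\phi(z))/\tau(z)=\chi(z_j(t)-z)$.

At the chosen dates, $z_0(t)-z$ equals $F(t):=G(t)-G(t_0)-\rho_0(t-t_0)\geq0$. For $j\geq1$, $z_j(t)-z$ equals $R(t_j-t)+G(t)-G(t_j)$, which eventually lies in $[-L,L]$. By~\eqref{eq:hinge}, at these dates
\[
y_0(t)\to F(t),\qquad y_j(t)/R\to(t_j-t)^+\quad(j\geq1).
\]
The constant function and the functions $(t_j-t)^+$, $1\leq j\leq n$, form a basis for the functions on $\{t_0,\ldots,t_n\}$. Comparing slopes shows that $F(t)+\sum_{j\geq1}\alpha_j(t_j-t)^+$ is constant on this set, for the positive numbers $\alpha_j=s_j-s_{j+1}$ ($j<n$) and $\alpha_n=s_n-\rho_0$. The solution of a non-singular linear system is continuous in its coefficients. So eventually $y_0+\sum_{j\geq1}\alpha'_jy_j/R$ is constant on the set, for some positive numbers $\alpha'_j$. The masses $m_0=1$ and $m_j=\alpha'_j/R$ make total demand constant. It is positive because $x_0(t_n)>0$.

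\medskip\noindent\textbf{Statement (4) implies (1).}
Suppose that, for some $\ep$, no member of $\U$ has an $\ep$-cliff. Then none is eventually linear. None has $\psi(0)>-\infty$, since a $z$ slightly above $\psi(0)$ would have $\tau(z-\ep)=0<\tau(z)$. None has $\bar z<\infty$, since $\tau(z)$ would tend to infinity as $z\uparrow\bar z$ while $\tau(z-\ep)$ stayed bounded. So each $\tau$ is positive and non-decreasing on all of $\R$. For all $z\in\R$ and $h>0$,
\begin{gather}
\tau(z-\ep)>\ep\tau(z),\label{eq:nosteep}\\
\tau(z-h)>\ep\tau(z)\quad\text{or}\quad\tau(z+h/\ep)>(1+\ep)\tau(z).\label{eq:noflat}
\end{gather}

Let $N=\lceil6/\ep\rceil+2$ and $\theta=\ep^3/60$. The inequalities~\eqref{eq:forbidden} define an open subset of $\DI$, and this set contains a generalized $\beta$-$\delta$ discount factor with $t^*=N$. It remains to show that it contains no equilibrium price.

Suppose that it does, and write $r=r_N$. By Lemma~\ref{lem:dara},
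\[
(1+\theta)r>r_1\geq\cdots\geq r_N=r,\qquad 0<r_{N+1}<\theta r .
\]
Fix an agent and drop her index. She has $z(t)-z(t-1)=r_t-\rho$, so
\[
\Delta_t:=x(t)-x(t-1)=(r_t-\rho)\tau_t ,
\]
where $\tau_t>0$ is the average of $\tau$ between $z(t-1)$ and $z(t)$, or its value there if the two coincide. Define
\[
\Lambda=\Delta_1-\Bigl(1+\frac\ep2\Bigr)\Delta_N+\frac{12}{\ep}\,\Delta_{N+1}.
\]
By market clearing, $\Lambda$ integrates to zero over the agents. We obtain a contradiction by showing that $\Lambda<0$ for each of them.

If $\rho\leq2r$, then $z(0),\ldots,z(N+1)$ lie in an interval of length at most $2r(N+1)<\ep$. By~\eqref{eq:nosteep}, in that case
\begin{equation}\label{eq:comparable}
\tau_s\leq\tau_t/\ep\qquad\text{for all }1\leq s,t\leq N+1 .
\end{equation}

\emph{Case 1: $\rho\leq r/2$.} Here $z(t)$ increases up to date $N$, so $\tau_1\leq\tau_N$ and $\Delta_N>0$. Since $r\leq2(r-\rho)$, we get $\Delta_1\leq(1+2\theta)\Delta_N$. Using~\eqref{eq:comparable}, we also get $\Delta_{N+1}\leq\theta r\tau_{N+1}\leq2\theta\Delta_N/\ep$. Hence
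\[
\Lambda\leq\Bigl(2\theta+\frac{24\theta}{\ep^2}-\frac\ep2\Bigr)\Delta_N\leq\Bigl(\frac{26}{60}-\frac12\Bigr)\ep\Delta_N<0 .
\]

\emph{Case 2: $r/2<\rho\leq2r$.} Here $|r_1-\rho|\leq r$, $|r_N-\rho|\leq r$ and $r_{N+1}-\rho\leq-r/4$. By~\eqref{eq:comparable},
\[
\Lambda\leq\Bigl(1+\frac32-3\Bigr)\frac{r\tau_{N+1}}{\ep}<0 .
\]

\emph{Case 3: $\rho>2r$.} Here $z(t)$ falls by between $\rho/3$ and $\rho$ in each period, and every $\Delta_t$ is negative. Put $\hat z=z(N-1)$ and $h=2\rho$. Then $z(N+1)\geq\hat z-h$, and $z(1)\geq\hat z+(N-2)\rho/3\geq\hat z+h/\ep$. So
\[
\tau_{N+1}\geq\tau(\hat z-h),\qquad\tau_N\leq\tau(\hat z),\qquad\tau_1\geq\tau(\hat z+h/\ep).
\]
By~\eqref{eq:noflat}, either $\tau_{N+1}>\ep\tau_N$ or $\tau_1>(1+\ep)\tau_N$. The first gives $(12/\ep)|\Delta_{N+1}|>12|\Delta_N|$. Since $\rho-r_1\geq(1-\theta)(\rho-r)$, the second gives
\[
|\Delta_1|>(1-\theta)(1+\ep)|\Delta_N|>(1+\ep/2)|\Delta_N| .
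\]
Either way $\Lambda<0$.\qed

\subsection{Proof of Proposition~\ref{prop:strict}}

Suppose that $f$ is an equilibrium price with $r_{t-1}=r_t>r_{t+1}=r_{t+2}$. By Lemma~\ref{lem:flat}, there is an agent with $x_i(t)>0$ for whom $\phi$ is affine between $z_i(t-2)$ and $z_i(t)$, and also between $z_i(t)$ and $z_i(t+2)$. But $\phi$ is strictly convex near $z_i(t)$, so both intervals are single points. This gives $r_t=\rho_i=r_{t+1}$, a contradiction.

Conversely, suppose that there is no such $t$. Consider the maximal intervals of three or more dates on which $G=-\log f$ is affine. They are pairwise disjoint. Together with the remaining single dates, they partition $\N$ into blocks.

For each block $B$ there is $\rho_B>0$ such that $G(t)-\rho_Bt$ is maximized exactly on $B$. For a long block, take the slope of $G$ on it. For a single date $t$, take any number in $(r_{t+1},r_t)$, where $r_0=\infty$. By concavity, $G(t)-\rho_Bt$ is bounded away from its maximum outside $B$. So we can choose $c_B$ such that $z_B$ takes a value in $(\psi(0),\bar z)$ on $B$, and is at most $\psi(0)$ elsewhere. Type $B$ then consumes a constant $y_B>0$ on $B$ and nothing at other dates. Give it the mass $1/y_B$ and apply Lemma~\ref{lem:foc}.\qed

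\subsection{Proof of Proposition~\ref{prop:two}}

Let $F(t)=-\log f(t)-r_\infty t$, which is concave and non-decreasing. The condition in the proposition says that $F$ is bounded. If $f$ is the price in a finite economy, then $-\log f(t)-t\min_i\rho_i$ is bounded, by Lemmas~\ref{lem:foc} and~\ref{lem:negishi}. So $\min_i\rho_i=r_\infty$ and $F$ is bounded.

Conversely, let $F$ be bounded. Then $r_\infty>0$. If $F$ is constant, one agent with rate $r_\infty$ suffices. Otherwise put $D=F(\infty)-F(0)$ and $y_t=(F(\infty)-F(t))/D$. The sequence $y_t$ is convex, starts at one, tends to zero, and is strictly decreasing while it is positive.

Agent 1 has utility $u_D$ and rate $r_\infty$, and consumes $1-y_t$. She satisfies~\eqref{eq:foc} with $z_1(t)=F(t)-F(0)$.

For agent 2, let $S$ be the piecewise affine function with $S(y_t)=t$ for all dates up to and including the first one, if any, at which $y_t=0$. Extend its last piece to the right of $y_0=1$. Then $S$ is convex on $(0,\infty)$, with slopes at most $-1$. So
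\[
\psi_2(y)=-Dy-2DS(y)
\]
is concave and strictly increasing, and $u_2'=e^{-\psi_2}$ defines a DARA utility. Give agent 2 the rate $r_\infty+2D$ and the constant $c_2=-F(\infty)$. Then $z_2(t)=-Dy_t-2Dt$. Hence $\psi_2(y_t)\geq z_2(t)$, with equality when $y_t>0$, and the stream $y_t$ satisfies~\eqref{eq:foc}. Markets clear, so Lemma~\ref{lem:foc} completes the proof.\qed

\end{document}
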